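\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kn}{\mathcal K^n}
\newcommand{\kno}{\mathcal K_o^n}
\newcommand{\kne}{\mathcal K_e^n}
\newcommand{\hm}{\mathcal H^{n-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eop}{\operatorname{E}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\di}[1]{\medskip\noindent$\bullet$\ {\bf #1}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\title[Chord Minkowski Problems by Outward Variation]
{Solving the Minkowski Problems for Chord Measures\\ by Outward Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short, self-contained proofs are given of the two existence theorems of
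Lutwak, Xi, Yang, and Zhang, for the chord Minkowski problem and for the even
chord log-Minkowski problem. The differential formula for chord integrals is
not needed. By Fatou's lemma, the chord measure of an extremal body is at most
the given measure, and a one-dimensional change of variables shows that no
mass is missing. The argument covers every $q>0$ in both problems.
\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the unit sphere arise from convex
bodies through a given geometric construction. The model is the problem for
surface area measure, solved by Minkowski, Aleksandrov, and Fenchel and Jessen
(see Schneider \cite{S}). Its counterparts for cone-volume measure \cite{BLYZ}
and for the dual curvature measures \cite{HLYZ} are surveyed in \cite{HYZ}.
Lutwak, Xi, Yang, and Zhang \cite{LXYZ} brought such problems into integral
geometry by introducing chord measures, and proved two existence theorems for
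them. The purpose of this paper is to give simpler proofs of both.

\head{Chord Integrals and Chord Measures.}
Throughout, $n\ge2$, $q>0$, and
\[
\alpha=n+q-1>1.
\]
For a compact convex set $K\subset\rn$, let $X_K(x,u)=|K\cap(x+\R u)|$ be the
length of the chord through $x$ in the direction $u\in\sn$. The {\it chord
integral} of $K$ is
\begin{equation}\label{Iq}
I_q(K)=\int_{\sn}\int_{u^\perp}X_K(x,u)^q\,dx\,d\sigma(u),
\end{equation}
where $\sigma$ is the uniform probability measure on $\sn$. When $K$ has
interior points, its {\it chord measure} is defined in \cite{LXYZ} by
\begin{equation}\label{Fq}
F_q(K,\eta)=\frac{2q}{\omega_n}\int_{\nu_K^{-1}(\eta)}\wt V_{q-1}(K,z)\,d\hm(z),
\qquad\text{Borel }\eta\subset\sn.
\end{equation}
Here $\nu_K$ is the Gauss map, $\omega_n$ is the volume of the unit ball
$B^n$, and
\[
\wt V_{q-1}(K,z)=\omega_n\int_{\{\rho_{K,z}>0\}}\rho_{K,z}^{\,q-1}\,d\sigma,
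\qquad \rho_{K,z}(u)=\max\{t\ge0: z+tu\in K\},
\]
is the dual quermassintegral. If $0\in K$ and $h_K$ is the support function,
the {\it cone-chord measure} is given by
$dG_q(K,\cdot)=\alpha^{-1}h_K\,dF_q(K,\cdot)$. For $q=1$ these three objects
are volume, surface area measure, and cone-volume measure.

\head{Minkowski Problems.}
The chord Minkowski problem prescribes $F_q(K,\cdot)$, and the chord
log-Minkowski problem prescribes $G_q(K,\cdot)$. We prove the following.

\begin{theo}\label{T1}
Let $q>0$. A non-zero finite Borel measure $\mu$ on $\sn$ equals
$F_q(K,\cdot)$ for some convex body $K\subset\rn$ if and only if
$\int_{\sn}v\,d\mu(v)=0$ and no closed hemisphere carries all the mass
of $\mu$.
\end{theo}

\begin{theo}\label{T2}
Let $q>0$, and let $\mu$ be an even Borel measure on $\sn$ of total mass
$|\mu|\in(0,\infty)$. Assume that
\begin{equation}\label{mass}
\frac{\mu(\xi\cap\sn)}{|\mu|}<\frac{k+\min\{k,q-1\}}{n+q-1}
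\end{equation}
whenever $\xi\subset\rn$ is a subspace of dimension $k\in\{1,\dots,n-1\}$.
Then $\mu=G_q(K,\cdot)$ for some origin-symmetric convex body $K$.
\end{theo}

These are Theorems 1.1 and 1.2 of \cite{LXYZ}, where the second is stated for
$1\le q\le n+1$. The logarithmic problem for $0<q<1$ was treated by Qin
\cite{Qin}; we allow all $q>0$ because the proof does. For $1<q<n+1$, Guo, Xi,
and Zhao \cite{GXZ} obtained existence for measures that need not be even, and
Liu, Lu, and Sun \cite{LLS} showed that \eqref{mass} is necessary for a
symmetric solution and that this solution is unique.

The proofs in \cite{LXYZ} rest on a two-sided differential formula for $I_q$
along Wulff shapes. Its difficult case is $0<q<1$, where $X_K^{q-1}$ can be
unbounded. The formula is deduced from the identity
\begin{equation}\label{euler}
\int_{\sn}h_K\,dF_q(K,\cdot)=\alpha I_q(K)
\end{equation}
by means of the radial differential formula of \cite{HLYZ} and a generalized
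dominated convergence argument. The identity itself takes five lemmas
\cite[Lemmas 4.4--4.8]{LXYZ}. These regularize a singular vector field, apply
a divergence theorem to it in directions supplied by the
Ewald--Larman--Rogers theorem, and then remove the regularization. Recent
extensions to log-concave functions \cite{BC,FYZ} quote both the identity and
the domination lemma from \cite{LXYZ}. For anisotropic and directional
variants, see \cite{Cai,Z}.

We replace all of this by two observations. First, attach to each point $y$ of
a chord of $K$ the length of the subchord cut out by the dilate of $K$ whose
boundary passes through $y$. For almost every chord this length is uniformly
distributed, and \eqref{euler} follows by polar coordinates (Section~3).
Second, it is enough to push an extremal body outward. The difference
quotients are then nonnegative, so Fatou's lemma gives $F_q(K,\cdot)\le\mu$,
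and \eqref{euler} forces equality (Sections 4 and 5). The compactness needed
for Theorem~\ref{T2} comes from two pointwise bounds, with no distinction
between integer and non-integer $q$ (Section~6).

The first observation is an instance of the classical probability integral
transform. The related idea of integrating a nonlocal curvature over the
leaves of a foliation occurs in Cabr\'e's calibration \cite{Cab}, and for
level sets of log-concave functions in \cite{FYZ}. Existence arguments that
avoid differentiating along Wulff shapes were recently given, for other
Minkowski-type problems, in \cite{P1,P2}. The two extremal problems that we
use, the compactness argument in Section~5, and the passage from
\eqref{euler} to the centroid condition are those of \cite{LXYZ}. No result of
these papers is assumed. Apart from basic measure theory and convexity, we use
only the classical facts listed in the next section.

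\section{Preliminaries}

Write $\kn$ for the class of convex bodies (compact convex sets with interior
points) in $\rn$, $\kno$ for those with the origin in their interior, and
$\kne$ for the origin-symmetric ones. Volume is denoted by $V$, and the
orthogonal projection of $K$ onto $u^\perp$ by $K|u^\perp$. A general
reference is \cite{S}.

\di{Convex Bodies.}
The Wulff shape of a continuous $h:\sn\to(0,\infty)$ is
\[
[h]=\{x\in\rn: x\cdot v\le h(v)\text{ for all }v\in\sn\}\in\kno.
\]
It satisfies $h_{[h]}\le h$, and it is origin-symmetric if $h$ is even. By
Blaschke's selection theorem, a bounded sequence of compact convex sets has a
subsequence converging in the Hausdorff metric to a compact convex set. By
John's theorem, the ellipsoid $E$ of largest volume in $K\in\kne$ is
origin-symmetric and satisfies $E\subset K\subset\sqrt n\,E$.

\di{Boundary Integrals.}
Let $K\in\kn$. Then $\hm$-almost every $z\in\partial K$ is {\it regular},
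meaning that it has a unique outer unit normal $\nu_K(z)$. Call $u\in\sn$
{\it generic} if $u\cdot\nu_K(z)\ne0$ for almost all $z\in\partial K$. Since
great subspheres are $\sigma$-null, Fubini's theorem shows that almost every
$u$ is generic.

Two standard changes of variables will be applied to Borel functions $f\ge0$.
If $K\in\kno$, polar coordinates give
\begin{equation}\label{polar}
\int_Kf(y)\,dy=\int_{\partial K}\int_0^1f(tz)\,t^{n-1}h_K(\nu_K(z))\,dt\,d\hm(z).
\end{equation}
If $u\in\sn$ and $x$ is in the relative interior of $K|u^\perp$, the line
$x+\R u$ meets $\partial K$ in two distinct points $z^+$ and $z^-$. For almost
every such $x$ both points are regular, with $\pm u\cdot\nu_K(z^\pm)>0$, and
\begin{equation}\label{proj}
\int_{K|u^\perp}\big(f(z^+)+f(z^-)\big)\,dx
=\int_{\partial K}f(z)\,|u\cdot\nu_K(z)|\,d\hm(z).
\end{equation}

\di{Consequences of the Definitions.}
On compact convex sets, $I_q$ is finite, increasing, translation invariant,
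and homogeneous of degree $\alpha$. Since $\int_{u^\perp}X_K(x,u)\,dx=V(K)$,
it is positive exactly on $\kn$. It is also upper semicontinuous. Indeed, if
$K_j\to K$ and $\varepsilon>0$, then eventually
$K_j\subset K+\varepsilon B^n$; and $I_q(K+\varepsilon B^n)\to I_q(K)$ as
$\varepsilon\downarrow0$, because $X_{K+\varepsilon B^n}\downarrow X_K$.

At a regular point $z$ we have $\rho_{K,z}(u)=X_K(z,u)>0$ if
$u\cdot\nu_K(z)<0$, and $\rho_{K,z}(u)=0$ if $u\cdot\nu_K(z)>0$. As $X_K(z,u)$
is even in $u$, definition \eqref{Fq} says that
\begin{equation}\label{FX}
\int_{\sn}g\,dF_q(K,\cdot)
=q\int_{\sn}\int_{\partial K}X_K(z,u)^{q-1}g(\nu_K(z))\,d\hm(z)\,d\sigma(u)
\end{equation}
for Borel $g\ge0$. Here $X_K$ is upper semicontinuous, hence Borel, and the
order of integration is immaterial by Tonelli's theorem. Finiteness is not
assumed. The measure $F_q(K,\cdot)$ is unchanged when $K$ is translated, and
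it is even when $K\in\kne$.

\section{Chord Measures}

We begin with identity \eqref{euler}. It also yields the finiteness of chord
measures and the necessity part of Theorem~\ref{T1}.

\begin{lemm}\label{L1}
If $K\in\kno$, then $\int_{\sn}h_K\,dF_q(K,\cdot)=\alpha I_q(K)$.
\end{lemm}

\begin{proof}
Fix a generic $u$. Let $p(y)=\min\{t\ge0:y\in tK\}$ be the gauge function of
$K$, and put
\[
Y(y)=X_{p(y)K}(y,u),\qquad y\in K.
\]
Thus $Y(tz)=tX_K(z,u)$ for $z\in\partial K$ and $0\le t\le1$.

By \eqref{polar}, for almost every $y\in K$ the boundary point $y/p(y)$ is
regular and its normal is not orthogonal to $u$. Hence almost every line
$\ell$ parallel to $u$ has this property at almost every point of $K\cap\ell$.
Fix such a line. Then $p$ is constant on no nondegenerate segment of
$K\cap\ell$, because such a segment would lie in some $\partial(tK)$, and the
normals at its inner points would be orthogonal to $u$. Being convex, $p$
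therefore takes each value at most twice on $K\cap\ell$. So its distribution
function
\[
m(t)=|\{y\in\ell:p(y)\le t\}|=|tK\cap\ell|,\qquad 0\le t\le1,
\]
is continuous and nondecreasing, with $m(0)=0$.

On $K\cap\ell$ we have $Y=m\circ p$. Given $s\in[0,m(1)]$, let $t\in[0,1]$ be
the largest number with $m(t)=s$. Then $\{y\in K\cap\ell:Y(y)\le s\}$ is the
set $tK\cap\ell$, whose length is $s$. In other words, $Y$ carries length on
$K\cap\ell$ to Lebesgue measure on $[0,m(1)]$, and so
\[
q\int_{K\cap\ell}Y^{q-1}\,d\mathcal H^1=q\int_0^{m(1)}s^{q-1}\,ds=|K\cap\ell|^q.
\]
Integrating over the lines parallel to $u$, and using \eqref{polar} with
$\int_0^1t^{n+q-2}\,dt=1/\alpha$, we get
\begin{align*}
\int_{u^\perp}X_K(x,u)^q\,dx&=q\int_KY(y)^{q-1}\,dy\\
&=\frac q\alpha\int_{\partial K}X_K(z,u)^{q-1}h_K(\nu_K(z))\,d\hm(z).
\end{align*}
Now integrate over $u$ and apply \eqref{FX}.
\end{proof}

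\begin{coro}\label{C1}
For $K\in\kn$, the measure $F_q(K,\cdot)$ is finite, gives positive mass to
every open hemisphere, and satisfies $\int_{\sn}v\,dF_q(K,v)=0$.
\end{coro}

\begin{proof}
For every $x\in\Int K$, Lemma~\ref{L1} applied to $K-x$ gives
\[
\int_{\sn}\big(h_K(v)-x\cdot v\big)\,dF_q(K,v)=\alpha I_q(K).
\]
The integrand has a positive minimum, so the measure is finite. The right side
does not depend on $x$, so $\int v\,dF_q(K,v)=0$. Finally, for each $u\in\sn$
the set $\{z:u\cdot\nu_K(z)>0\}$ has positive $\hm$-measure by \eqref{proj},
and the integrand in \eqref{Fq} is positive.
\end{proof}

\section{A Differential Inequality for Chord Integrals}

The following one-sided estimate takes the place of the differential formula.

\begin{lemm}\label{L2}
Let $K\in\kno$, let $g:\sn\to[0,\infty)$ be continuous, and put
$K_t=[h_K+tg]$ for $t>0$. Then
\[
\liminf_{t\to0^+}\frac{I_q(K_t)-I_q(K)}t\ \ge\ \int_{\sn}g\,dF_q(K,\cdot).
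\]
\end{lemm}

\begin{proof}
Let $z\in\partial K$ be regular with normal $\nu$, and let $w\in\rn$ satisfy
$w\cdot\nu<g(\nu)$. We claim that $z+tw\in K_t$ for all small $t>0$, that is,
\[
t\big(w\cdot v-g(v)\big)\le h_K(v)-z\cdot v\qquad\text{for all }v\in\sn.
\]
On an open neighborhood of $\nu$ the left side is negative and the right side
is nonnegative. Off this neighborhood the right side has a positive lower
bound, because it vanishes only at $\nu$. This proves the claim.

Fix a generic $u$, and an $x$ in the relative interior of $K|u^\perp$ for
which $z^\pm$ are regular, with normals $\nu^\pm$. For real numbers
$c_\pm<g(\nu^\pm)/|u\cdot\nu^\pm|$, the claim applies to $z=z^\pm$ and
$w=\pm c_\pm u$. It gives $X_{K_t}(x,u)\ge X_K(x,u)+t(c_++c_-)$ for small $t$.
Since $X_K(x,u)>0$, it follows that
\[
\liminf_{t\to0^+}\frac{X_{K_t}(x,u)^q-X_K(x,u)^q}t
\ge qX_K(x,u)^{q-1}
\Big(\frac{g(\nu^+)}{|u\cdot\nu^+|}+\frac{g(\nu^-)}{|u\cdot\nu^-|}\Big).
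\]
As $u$ is generic, \eqref{proj} shows that the integral of the right side over
$K|u^\perp$ is
\[
q\int_{\partial K}X_K(z,u)^{q-1}g(\nu_K(z))\,d\hm(z).
\]
Because $K\subset K_t$, the difference quotients are nonnegative on all lines,
including those that miss $K$. Fatou's lemma in \eqref{Iq}, together with
\eqref{FX}, completes the proof.
\end{proof}

\section{The Minkowski Problem for Chord Measures}

One criterion identifies the chord measure of the extremal body in both
problems.

\begin{lemm}\label{L3}
Let $K\in\kno$, and let $\lambda$ be a finite Borel measure on $\sn$ with
$\int h_K\,d\lambda=\alpha I_q(K)$. If
\begin{equation}\label{ext}
\Big(\frac{I_q(L)}{I_q(K)}\Big)^{1/\alpha}
\le\frac{\int h_L\,d\lambda}{\int h_K\,d\lambda}
\end{equation}
for all $L\in\kno$, then $F_q(K,\cdot)=\lambda$. When $K\in\kne$ and $\lambda$
is even, it suffices to assume \eqref{ext} for $L\in\kne$.
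\end{lemm}

\begin{proof}
For continuous $g\ge0$, take $L=K_t=[h_K+tg]$. Since $h_L\le h_K+tg$,
\[
I_q(K_t)\le I_q(K)\Big(1+\frac{t\int g\,d\lambda}{\alpha I_q(K)}\Big)^{\alpha}
=I_q(K)+t\int g\,d\lambda+o(t).
\]
Lemma~\ref{L2} gives $\int g\,dF_q(K,\cdot)\le\int g\,d\lambda$. In the
symmetric case we obtain this for $g(v)+g(-v)$, and hence for $g$, since both
measures are even. Thus $\lambda-F_q(K,\cdot)$ is a nonnegative measure. By
Lemma~\ref{L1}, the strictly positive function $h_K$ has integral zero against
it. So it is the zero measure.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
Necessity is Corollary~\ref{C1}. For sufficiency, we minimize
\[
\Psi(L)=I_q(L)^{-1/\alpha}\int_{\sn}h_L\,d\mu,\qquad L\in\kn.
\]
This functional is invariant under dilations, and also under translations
because $\int v\,d\mu=0$. Choose a minimizing sequence $L_j\in\kno$ with
$I_q(L_j)=1$. By the hemisphere condition, the continuous function
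$u\mapsto\int(u\cdot v)_+\,d\mu(v)$ has a minimum $c>0$ on $\sn$. For
$x\in L_j$,
\[
c|x|\le\int_{\sn}(x\cdot v)_+\,d\mu(v)\le\int_{\sn}h_{L_j}\,d\mu=\Psi(L_j).
\]
The sequence is therefore bounded, and a subsequence converges to a compact
convex set $K$. Upper semicontinuity gives $I_q(K)\ge1$. Hence $K\in\kn$, and
$K$ minimizes $\Psi$.

Translate $K$ so that $K\in\kno$. Since $\alpha>1$, we can then dilate it so
that $\int h_K\,d\mu=\alpha I_q(K)$. The inequality $\Psi(K)\le\Psi(L)$ is
\eqref{ext} with $\lambda=\mu$, and Lemma~\ref{L3} gives $F_q(K,\cdot)=\mu$.
\end{proof}

\section{Estimates for Entropy and Chord Integrals}

Call $K\in\kne$ {\it normalized} if its John ellipsoid $E$ has semiaxes
$a_1\le\dots\le a_n=1$. For such a body we use coordinates in a corresponding
orthonormal basis $e_1,\dots,e_n$ of principal directions. Put $m_0=0$ and
$m_k=k+\min\{k,q-1\}$ for $1\le k\le n-1$. Both estimates are stated in terms
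of
\begin{equation}\label{A}
A(K)=\prod_{k=1}^{n-1}\Big(\frac{a_k}{a_{k+1}}\Big)^{m_k}
=\prod_{k=1}^{n-1}a_k^{\,m_k-m_{k-1}}\le a_1^{m_1}\le1,
\end{equation}
where the inequalities hold because $m_k$ is strictly increasing in $k$.

The first estimate concerns the entropy
\[
\eop_\mu(K)=-\frac1{|\mu|}\int_{\sn}\log h_K\,d\mu.
\]
It is a uniform version of \cite[Lemma 7.2]{LXYZ}. Its proof condenses the
spherical partition of \cite{BLYZ} and the summation by parts of \cite{BLYZZ}
into one pointwise inequality.

\begin{lemm}\label{L4}
If $\mu$ satisfies \eqref{mass}, there is a $\delta\in(0,1)$ such that, for
all normalized $K$,
\[
\eop_\mu(K)\le-\log\delta-\frac{1-\delta}\alpha\log A(K).
\]
\end{lemm}

\begin{proof}
Let $N_\delta(\xi)=\{v\in\sn:\dist(v,\xi)<\delta\}$. There is a
$\delta\in(0,1)$ for which
\begin{equation}\label{unif}
\frac{\mu(N_\delta(\xi))}{|\mu|}\le(1-\delta)\frac{m_k}\alpha
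\qquad\text{whenever }\dim\xi=k\in\{1,\dots,n-1\}.
\end{equation}
Otherwise, by compactness of the Grassmannians, \eqref{unif} would fail along
a sequence $\delta_j\to0$ for subspaces $\xi^j$ of one dimension $k$
converging to some $\xi$. For each $\varepsilon>0$ we would eventually have
$N_{\delta_j}(\xi^j)\subset N_\varepsilon(\xi)$, and so
$\mu(N_\varepsilon(\xi))\ge|\mu|m_k/\alpha$. Letting $\varepsilon\downarrow0$
contradicts \eqref{mass}.

Let $\xi_0=\{0\}$, and let $\xi_k$ be the span of $e_1,\dots,e_k$. Given
$v\in\sn$, let $j\in\{1,\dots,n\}$ be the least index with
$v\in N_\delta(\xi_j)$. Then
\[
h_K(v)\ge h_E(v)=\Big(\sum_{i=1}^na_i^2v_i^2\Big)^{1/2}
\ge a_j\dist(v,\xi_{j-1})\ge\delta a_j.
\]
Since $v\in N_\delta(\xi_k)$ exactly when $k\ge j$, this can be written as
\[
-\log h_K(v)\le-\log\delta
+\sum_{k=1}^{n-1}\mathbf 1_{N_\delta(\xi_k)}(v)\log\frac{a_{k+1}}{a_k}.
\]
Integrate with respect to $\mu/|\mu|$ and use \eqref{unif}.
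\end{proof}

In the second estimate, a chord is bounded by means of all the coordinate
slabs at once. The bound by a single slab appears in \cite[Theorem 4.4]{BC}.
Below, $c$ denotes positive constants depending only on $n$, $q$, and $s$.

\begin{lemm}\label{L5}
If $0<s<1$, then $I_q(K)\le cA(K)^s$ for all normalized $K$.
\end{lemm}

\begin{proof}
The body $K$ lies in $\sqrt nB^n$ and in the box
$\prod_k[-\sqrt n\,a_k,\sqrt n\,a_k]$. Comparison with the volume and the
surface area of this box gives
\[
V(K)\le c\,a_1\cdots a_n,\qquad \hm(K|u^\perp)\le c\,a_2\cdots a_n.
\]
If $q<1$, then $A(K)=a_1^qa_2\cdots a_n$, and by H\"older's inequality
\[
\int_{u^\perp}X_K(x,u)^q\,dx\le V(K)^q\,\hm(K|u^\perp)^{1-q}
\le cA(K)\le cA(K)^s.
\]

If $q\ge1$, the numbers $\theta_k=m_k-m_{k-1}-1$, for $1\le k\le n-1$, lie in
$[0,1]$, and their sum $\min\{n-1,q-1\}$ is at most $q-1$. The quantity
$T=X_K(x,u)/(2\sqrt n)$ satisfies $T\le1$ and $T|u_k|\le a_k$. Thus, if no
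coordinate of $u$ vanishes,
\[
T^q\le T\prod_{k=1}^{n-1}\Big(\frac{a_k}{|u_k|}\Big)^{s\theta_k}
\le T\prod_{k=1}^{n-1}a_k^{s\theta_k}|u_k|^{-s}.
\]
Since $s<1$, the homogeneous function $\prod_{k<n}|y_k|^{-s}$ is integrable
over $[-1,1]^n$, and therefore, by polar coordinates, over $\sn$. Integrating
first in $x$ and then in $u$ yields
\[
I_q(K)\le cV(K)\prod_{k=1}^{n-1}a_k^{s\theta_k}
\le c\prod_{k=1}^{n-1}a_k^{s(1+\theta_k)}=cA(K)^s.\qedhere
\]
\end{proof}

\section{Solution to the Chord Log-Minkowski Problem}

\begin{proof}[\bf Proof of Theorem~\ref{T2}]
We maximize the dilation invariant functional
\[
\Phi(L)=\eop_\mu(L)+\frac1\alpha\log I_q(L),\qquad L\in\kne.
\]
Take $\delta$ from Lemma~\ref{L4} and $s=1-\delta/2$ in Lemma~\ref{L5}. By
\eqref{A}, every normalized $L$ satisfies
\[
\Phi(L)\le C+\frac\delta{2\alpha}\log A(L)
\le C+\frac{\delta m_1}{2\alpha}\log a_1,
\]
with $C$ independent of $L$. So $\Phi$ is bounded above, and along a
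normalized maximizing sequence $L_j$ the smallest semiaxis stays above some
$a>0$. Then $aB^n\subset L_j\subset\sqrt nB^n$, and a subsequence converges to
a body $K\in\kne$. On $\kne$, the functional $\eop_\mu$ is continuous and
$I_q$ is upper semicontinuous, so $K$ maximizes $\Phi$.

Dilate $K$ so that $I_q(K)=|\mu|$, and define the even measure $\lambda$ by
$d\lambda=\alpha h_K^{-1}\,d\mu$. Then $\int h_K\,d\lambda=\alpha I_q(K)$. For
$L\in\kne$, the inequality $\Phi(L)\le\Phi(K)$ and Jensen's inequality give
\[
\Big(\frac{I_q(L)}{I_q(K)}\Big)^{1/\alpha}
\le\exp\Big(\frac1{|\mu|}\int\log\frac{h_L}{h_K}\,d\mu\Big)
\le\frac1{|\mu|}\int\frac{h_L}{h_K}\,d\mu
=\frac{\int h_L\,d\lambda}{\int h_K\,d\lambda}.
\]
By Lemma~\ref{L3}, $F_q(K,\cdot)=\lambda$, which means that
$G_q(K,\cdot)=\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} K. J. B\"or\"oczky and X. Cai,
\emph{Functional chord measures and their Minkowski problems},
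arXiv:2612.40911.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, and G. Zhang,
\emph{The logarithmic Minkowski problem},
J. Amer. Math. Soc. \textbf{26} (2013), 831--852.

\bibitem{BLYZZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, and Y. Zhao,
\emph{The dual Minkowski problem for symmetric convex bodies},
Adv. Math. \textbf{356} (2019), 106805.

\bibitem{Cab} X. Cabr\'e,
\emph{Calibrations and null-Lagrangians for nonlocal perimeters and an
application to the viscosity theory}, arXiv:1905.10790.

\bibitem{Cai} X. Cai,
\emph{Anisotropic fractional area measures}, arXiv:2510.05279.

\bibitem{FYZ} N. Fang, D. Ye, and Z. Zhang,
\emph{The first variation of the nonlocal energy of log-concave functions and
its Minkowski problem}, arXiv:2612.30776.

\bibitem{GXZ} L. Guo, D. Xi, and Y. Zhao,
\emph{The $L_p$ chord Minkowski problem in a critical interval},
arXiv:2301.07603.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang, and G. Zhang,
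\emph{Geometric measures in the dual Brunn--Minkowski theory and their
associated Minkowski problems}, Acta Math. \textbf{216} (2016), 325--388.

\bibitem{HYZ} Y. Huang, D. Yang, and G. Zhang,
\emph{Minkowski problems for geometric measures}, arXiv:2502.05427.

\bibitem{LLS} Y. Liu, X. Lu, and Q. Sun,
\emph{A unified approach to logarithmic Brunn--Minkowski inequalities and
logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.

\bibitem{LXYZ} E. Lutwak, D. Xi, D. Yang, and G. Zhang,
\emph{Chord measures in integral geometry and their Minkowski problems},
Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2502.08082.

\bibitem{Qin} L. Qin,
\emph{Nonlocal energies of convex body and their log-Minkowski problem},
Adv. Math. \textbf{427} (2023), 109132.

\bibitem{S} R. Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition,
Cambridge University Press, 2014.

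\bibitem{Z} J.-Y. Zhang,
\emph{Minkowski problems for $(s,q)$-chord measures}, arXiv:2611.32248.

\bibitem{P1}
\emph{A parallel body criterion for the Christoffel--Minkowski problem},
preprint, arXiv:2612.22424.

\bibitem{P2}
\emph{A variational criterion for the mixed Christoffel--Minkowski problem},
preprint, arXiv:2612.31245.

\end{thebibliography}

\end{document}
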